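\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\ALG}{\textnormal{ALG}}
\newcommand{\e}{\varepsilon}
\newcommand{\follow}{\textsc{Follow}}
\newcommand{\mplan}{\textsc{Matroid-Planner}}
\newcommand{\cplan}{\textsc{Cardinality-Planner}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Dynamic Consistent Submodular Maximization via Greedy Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic algorithm is consistent if every update changes only a few elements of its solution. For monotone submodular maximization under insertions and deletions, D\"utting et al.\ (2026) gave a $(1/4-O(\e))$-approximation with consistency $O(\log k/\e^2)$ for matroids of rank $k$, and a $(1/2-O(\e))$-approximation with consistency $O(1/\e^2)$ for cardinality constraints. We give short, self-contained proofs of both results. For matroids, we replace the swapping algorithm and its charging argument by two elementary properties of the greedy basis. This also raises the approximation ratio to $1/2-\e$, with the same consistency.
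\end{abstract}

\section{Introduction}

Selecting a summary of a dataset, or a slate of recommendations from a catalog, is commonly modeled as submodular maximization. When items come and go, the selection should remain good without being replaced overnight. \citet{DFL24} formalized this requirement as \emph{consistency}, and \citet{DFL26} showed that it can be met even when items are deleted. This paper gives a simpler route to the latter result.

\paragraph{Problem Formulation.}
An oblivious adversary fixes a nonnegative monotone submodular function $f$, a matroid of rank $k$, and $n$ operations, each of which inserts or deletes one element. Let $X_t$ be the set of elements present after operation $t\in\{0,\dots,n-1\}$, and let $\OPT_t$ be an independent subset of $X_t$ of largest value. After each operation, the algorithm outputs an independent set $\ALG_t\subseteq X_t$. It is an \emph{$\alpha$-approximation} if $\E{f(\ALG_t)}\ge\alpha f(\OPT_t)$ for every $t$. It is \emph{$C$-consistent} if $|\ALG_t\triangle\ALG_{t-1}|\le C$ for every $t$ and every outcome of its random choices.

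\paragraph{Our Results.}
For every $\e\in(0,1)$ we obtain polynomial-time algorithms with the following guarantees.
\begin{itemize}
\item[--] For a matroid of rank $k\ge2$: approximation $1/2-\e$ and consistency $O(\log k/\e^2)$ (Theorem~\ref{thm:matroid}).
\item[--] For a cardinality constraint: approximation $1/2-\e$ and consistency $O(1/\e^2)$ (Theorem~\ref{thm:card}).
\end{itemize}
These imply the two theorems of \citet{DFL26}, whose ratios are $1/4-7\e$ and $1/2-3\e$ with the same consistency bounds. Our proofs use no outside results beyond textbook facts about matroids, recalled in Section~\ref{sec:prelim}.

\paragraph{Technical Overview.}
The matroid algorithm grows a list of elements. A listed element keeps, as its weight, the marginal value it had when it was appended. Every other element is weighted by its current marginal value. We compute the greedy basis for these weights, append one of its unlisted elements, and repeat until the whole basis is listed. On a fixed ground set, this gives a $1/2$-approximation \emph{whichever} unlisted basis element is chosen in each round.

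We use this freedom to cope with updates. An update, whether an insertion or a deletion, pushes at most one element out of the greedy basis. So if we choose among $r$ elements, all but an $\e$ fraction of the choices are still valid $\e r$ updates later. The early choices can therefore be kept for a long time, and only the last few must be redone often. This yields a sequence of targets that changes slowly on average. The actual solution moves toward the current target at a fixed speed, and a counting argument shows that it is rarely behind.

From \citet{DFL26} we keep the geometric time scales, the random shift of time, and the sampling rule, which is due to \citet{ZTG22}. The rest of their matroid proof is no longer needed. A single loop replaces their robust and non-robust swapping routines and the candidate sets passed between them. Inequality~\eqref{eq:half} replaces the swapping analysis, which they complete by invoking a theorem of \citet{Bad11}. Lemma~\ref{lem:follow} replaces the schedule of disjoint transition windows and the case analysis that goes with it.

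\paragraph{Related Work.}
For insertion-only streams with a cardinality constraint, \citet{DFL25} introduced the technique of switching between precomputed solutions at a random time while reserving room for new arrivals. In that setting, \citet{FZT26} show that $2-\sqrt2$ is the threshold ratio for constant consistency with polynomially many queries, and \citet{BDF26} study algorithms that know the stream in advance. We know of no other proof of the fully dynamic theorems, and of no earlier improvement of the ratio $1/4$.

On a fixed ground set, our loop is the Residual Random Greedy algorithm of \citet{BFNS14} with a different sampling distribution; see \citet{BFG19} for its analysis on monotone functions. Fixing the weight of an element when it is selected is an idea from streaming algorithms \citep{CK15}. Our cardinality algorithm starts with the sampling step of \citet{DFL26} and finishes with ordinary greedy. A protective first phase followed by greedy also appears in deletion-robust maximization \citep{OSU18}.

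A separate line of work on dynamic matroid constraints minimizes amortized update time and does not bound the changes in each step. It includes a $(0.3178-\e)$-approximation \citep{GZZ26} and a $(1/4-\e)$-approximation with polylogarithmic update time \citep{BGH26}. Like the latter, we measure marginal values against all selected elements, including those that have left the solution.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be the set of all elements in the stream. We write $S+x$ for $S\cup\{x\}$ and $f(x\mid S)$ for $f(S+x)-f(S)$. Monotonicity and submodularity say that $f(x\mid S)\ge f(x\mid T)\ge0$ whenever $S\subseteq T$. We assume $f(\emptyset)=0$, since an $\alpha$-approximation for $f-f(\emptyset)$ with $\alpha\le1$ is also one for $f$. For $t<0$ we set $X_t=\ALG_t=\emptyset$. As in \citet{DFL26}, the algorithm has value and independence oracles for the elements inserted so far, including those since deleted. It does not need to know $n$.

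A \emph{basis} of $Y\subseteq X$ is a maximal independent subset of $Y$. All bases of $Y$ have the same size, the \emph{rank} of $Y$. A set \emph{spans} $x$ if adding $x$ does not raise its rank; its supersets then span $x$ too. Given nonnegative weights, the \emph{greedy algorithm} scans $Y$ by decreasing weight and keeps each element that preserves independence. It returns a basis of $Y$ that has maximum weight among the independent subsets of $Y$, and it keeps $x\in Y$ exactly when the elements scanned before $x$ do not span $x$ \citep[Chapters 39--40]{Sch03}. We always break ties by order of first insertion. A cardinality constraint is the matroid whose independent sets are those of size at most $k$.

\paragraph{Lists and Weights.}
A \emph{list} $U=(u_1,\dots,u_N)$ is a sequence of distinct elements, which we also view as a set. It need not be independent. It defines weights on all of $X$ by
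\[
w_U(u_j)=f(u_j\mid\{u_1,\dots,u_{j-1}\}),\qquad w_U(x)=f(x\mid U)\quad\text{for }x\notin U.
\]
We write $w_U(S)=\sum_{x\in S}w_U(x)$. Appending $x$ to $U$ leaves the weights on $U+x$ unchanged and, by submodularity, increases no other weight.

\begin{lemma}\label{lem:weights}
Let $U$ be a list.
\begin{itemize}
\item[\textnormal{(i)}] $f(S)\ge w_U(S)$ for all $S\subseteq U$, with equality for $S=U$.
\item[\textnormal{(ii)}] $f(O)\le f(U)+w_U(O\setminus U)$ for all $O\subseteq X$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), write $f(S)=\sum_{u_j\in S}f(u_j\mid S\cap\{u_1,\dots,u_{j-1}\})$ and apply submodularity to each term. For (ii), $f(O)\le f(U\cup O)\le f(U)+\sum_{x\in O\setminus U}f(x\mid U)$.
\end{proof}

\paragraph{Balanced Draws.}
Let $V$ be the current list and $P\subseteq X\setminus V$ a nonempty \emph{pool}. A \emph{balanced draw} picks $x\in P$ with probability $p(x)$ proportional to $1/f(x\mid V)$. If some element of $P$ has marginal value zero, it picks such an element instead. In both cases the product $p(x)f(x\mid V)$ is the same for all $x\in P$. The next lemma is the sampling argument of \citet{ZTG22}.

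\begin{lemma}\label{lem:draw}
Suppose that a list $U$ is grown from the empty list by balanced draws. At each step, the earlier outcomes determine whether to stop and, if not, determine the pool $P$ and a set $D\subseteq P$ of \emph{marked} elements with $|D|\le\delta|P|$. Let $Z\subseteq U$ consist of the elements that were marked when drawn. Then $\E{w_U(Z)}\le\delta\,\E{f(U)}$.
\end{lemma}
\begin{proof}
Condition on the outcomes before a draw, and let $\gamma$ be the common value of $p(x)f(x\mid V)$. In expectation, the draw contributes $\gamma|P|$ to $w_U(U)=f(U)$, and it contributes $\gamma|D|\le\delta\gamma|P|$ to $w_U(Z)$. Sum over the at most $|X|$ draws.
\end{proof}

\section{A Framework for Consistency}\label{sec:framework}

We reduce the problem to computing good targets that change slowly on average. A \emph{planner} with ratio $\alpha$, block length $K$ and costs $c_0=k,c_1,\dots,c_{K-1}\ge0$ is a randomized online routine with the following behavior. Started at any fixed time $s$, possibly negative, it outputs an independent \emph{target} $T_t\subseteq X_t$ at each time $t$ of the block $\{s,\dots,s+K-1\}$, such that
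\[
\E{f(T_t)}\ge\alpha f(\OPT_t)
\qquad\text{and}\qquad
|T_{s+i}\setminus T_{s+i-1}|\le c_i\quad(1\le i<K).
\]
The second condition must hold for every outcome, and the costs may depend neither on $s$ nor on the stream. Algorithm~\ref{alg:follow} turns a planner into a consistent algorithm.

\begin{algorithm}[ht]
\caption{\follow}\label{alg:follow}
\begin{algorithmic}[1]
\STATE $b\gets\lceil(c_0+\dots+c_{K-1})/(\e K)\rceil$
\STATE Draw $\tau$ uniformly from $\{0,\dots,K-1\}$
\STATE Start the planner afresh at each of the times $-\tau,\ K-\tau,\ 2K-\tau,\dots$
\FOR{$t=0,1,2,\dots$}
  \STATE $I\gets\ALG_{t-1}\cap X_t$
  \FOR{at most $b$ rounds, as long as $T_t\not\subseteq I$}
    \STATE Pick $x\in T_t\setminus I$ and replace $I$ by a basis of $I+x$ that contains $(I\cap T_t)+x$\label{line:exchange}
  \ENDFOR
  \STATE $\ALG_t\gets I$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:follow}
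\follow{} is a $(1-\e)\alpha$-approximation and is $(2b+1)$-consistent.
\end{lemma}
\begin{proof}
The basis in line~\ref{line:exchange} exists because $(I\cap T_t)+x\subseteq T_t$ is independent, and it has at least $|I|$ elements. So each round adds one element, drops at most one, and lowers $|T_t\setminus I|$ by one. The update itself removes at most one more element. This proves feasibility and consistency.

For the approximation, we view the missing target elements as a queue and use the recursion of \citet{Lin52}:
\[
\lambda_{-1}=0,\qquad \lambda_i=\max\{0,\ \lambda_{i-1}+c_i-b\}\quad(0\le i<K).
\]
If $t$ has position $i$ in its block, then $|T_t\setminus\ALG_t|\le\lambda_i$. Indeed, before the rounds at time $t$, at most $\lambda_{i-1}+c_i$ target elements are missing: for $i=0$ because $c_0=k$, and for $i>0$ by induction.

Call a position $i$ \emph{late} if $\lambda_i>0$. The difference $\lambda_i-\lambda_{i-1}$ equals $c_i-b$ at late positions and is at most $c_i$ at the others. Summing over $i$ gives
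\[
0\le\lambda_{K-1}\le\sum_i c_i-b\cdot\#\{\text{late positions}\},
\]
so at most $\e K$ positions are late. The set of late positions is deterministic, while the position of a fixed time $t$ is uniform. Hence, with probability at least $1-\e$, the shift $\tau$ puts $t$ at a position that is not late. For every such $\tau$ we have $T_t\subseteq\ALG_t$, and so $\E{f(\ALG_t)\mid\tau}\ge\alpha f(\OPT_t)$.
\end{proof}

\section{Matroid Constraint}\label{sec:matroid}

For a list $U$, let $B_t(U)$ be the greedy basis of $X_t$ under the weights $w_U$. Put $L=\lceil\log_2k\rceil$ and $K=2^L$. Halving a block of length $K$ repeatedly, down to single times, gives a binary tree of \emph{dyadic intervals}. The planner (Algorithm~\ref{alg:matroid}) computes a list $U_J$ at the first time of each dyadic interval $J$, by extending the list of its parent.

\begin{algorithm}[ht]
\caption{\mplan, at time $t$}\label{alg:matroid}
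\begin{algorithmic}[1]
\FOR{each dyadic interval $J$ whose first time is $t$, from longest to shortest}
  \STATE $U\gets$ the list of the parent of $J$, or the empty list if $J$ is the whole block
  \WHILE{$|B_t(U)\setminus U|>(|J|-1)/\e$}
    \STATE Append to $U$ a balanced draw from the pool $B_t(U)\setminus U$
  \ENDWHILE
  \STATE $U_J\gets U$
\ENDFOR
\STATE \textbf{return} $T_t=B_t(U_{\{t\}})$
\end{algorithmic}
\end{algorithm}

The while loop terminates because every draw lists a new element. By construction, $U_J$ is a prefix of $U_{\{t\}}$ for all $t\in J$. For $J=\{t\}$ the loop runs until the pool is empty, so $T_t\subseteq U_{\{t\}}$.

\subsection{Analysis of \mplan}

We need two properties of the greedy basis.

\begin{lemma}\label{lem:basis}
Let $U$ be a list and let $s,t$ be any two times.
\begin{itemize}
\item[\textnormal{(i)}] Let $V$ be a prefix of $U$, and let $x$ belong to $V$ or come immediately after $V$ in $U$. If $x\in B_t(V)$, then $x\in B_t(U)$.
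\item[\textnormal{(ii)}] $|B_s(U)\setminus B_t(U)|\le|t-s|$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In passing from $w_V$ to $w_U$, the weight of $x$ is unchanged and no weight increases. The set of elements scanned before $x$ can only shrink, so it still does not span $x$.

(ii) Let $B$ and $B'$ be the greedy bases of $Y$ and $Y+y$ under the same weights. An element of $Y$ that is spanned by its predecessors in $Y$ is also spanned by its predecessors in $Y+y$. Hence $B'\subseteq B+y$. Since $|B'|\ge|B|$, we get $|B\setminus B'|\le|B'\setminus B|\le1$. Apply this to each update between $s$ and $t$.
\end{proof}

\begin{lemma}\label{lem:approx}
At every time $t$ of the block, $\E{f(T_t)}\ge\frac{1-\e}{2}f(\OPT_t)$.
\end{lemma}
\begin{proof}
Let $U=U_{\{t\}}$ and $w=w_U$. The list $U$ is built by the draws of the dyadic intervals that contain $t$. Consider one such draw, made for an interval $J$ with first time $s$ while the list is $V$. Its pool is $P=B_s(V)\setminus V$. Mark the set $D=P\setminus B_t(V)$, which is determined before the draw because the adversary has fixed $X_t$. By Lemma~\ref{lem:basis}(ii) and the loop condition,
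\[
|D|\le t-s\le|J|-1\le\e|P|.
\]
If the drawn element is unmarked, it lies in $B_t(V)$, and hence in $B_t(U)=T_t$ by Lemma~\ref{lem:basis}(i). So every element of $U\setminus T_t$ was marked when drawn. Since $T_t\subseteq U$, Lemmas~\ref{lem:weights}(i) and~\ref{lem:draw} give
\[
\E{f(T_t)}\ge\E{w(T_t)}=\E{f(U)-w(U\setminus T_t)}\ge(1-\e)\,\E{f(U)}.
\]
Moreover, $T_t$ has maximum weight among the independent subsets of $X_t$. By Lemma~\ref{lem:weights}, for every outcome,
\begin{equation}\label{eq:half}
f(\OPT_t)\le f(U)+w(\OPT_t)\le f(U)+w(T_t)\le2f(U).
\end{equation}
The last two displays prove the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
If $t-1$ and $t$ both lie in a dyadic interval $J$, then $|T_t\setminus T_{t-1}|\le4|J|/\e$.
\end{lemma}
\begin{proof}
Let $s$ be the first time of $J$, let $V=U_J$, and let $r\in J$. By Lemma~\ref{lem:basis}(i), $T_r$ contains $B_r(V)\cap V$. Lemma~\ref{lem:basis}(ii) and the stopping rule then give
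\begin{equation}\label{eq:pool}
|B_r(V)\setminus T_r|\le|B_r(V)\setminus V|\le|B_r(V)\setminus B_s(V)|+|B_s(V)\setminus V|\le\frac{2(|J|-1)}{\e}.
\end{equation}
Both $T_r$ and $B_r(V)$ are bases of $X_r$, so $|T_r\setminus B_r(V)|$ obeys the same bound. Therefore
\[
|T_t\setminus T_{t-1}|\le|T_t\setminus B_t(V)|+|B_t(V)\setminus B_{t-1}(V)|+|B_{t-1}(V)\setminus T_{t-1}|\le\frac{4(|J|-1)}{\e}+1\le\frac{4|J|}{\e}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:matroid}
For every $\e\in(0,1)$ and every matroid of rank $k\ge1$, \follow{} with \mplan{} is a $(1/2-\e)$-approximation. Its consistency is at most $2\lceil(4L+1)/\e^2\rceil+1$, where $L=\lceil\log_2k\rceil$.
\end{theorem}
\begin{proof}
For $1\le i<K$, let $J_i$ be the shortest dyadic interval containing positions $i-1$ and $i$ of the block. Its length depends only on $i$. By Lemmas~\ref{lem:approx} and~\ref{lem:cost}, we have a planner with ratio $(1-\e)/2$ and costs $c_0=k$ and $c_i=4|J_i|/\e$. Each dyadic interval of length at least $2$ equals $J_i$ for exactly one $i$, the first position of its right half. The intervals of each of the $L$ lengths $2,4,\dots,K$ partition the block. Hence
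\[
\sum_{i=0}^{K-1}c_i=k+\frac{4KL}{\e}\le\frac{(4L+1)K}{\e}.
\]
Apply Lemma~\ref{lem:follow}, and note that $(1-\e)^2/2\ge1/2-\e$.
\end{proof}

\paragraph{Update time.}
Computing one basis $B_t(U)$ takes $O(n)$ oracle calls. By Lemma~\ref{lem:basis}(i), each draw shrinks the pool by at least one. The initial pool of an interval $J$ has size $O(|J|/\e)$: it is at most $k$ for the whole block, and otherwise \eqref{eq:pool} applies to the parent of $J$. So the planner computes $O(K(L+1)/\e)$ bases per block. \follow{} performs at most $\sum_ic_i$ rounds per block, each with $O(k)$ independence queries. The amortized number of oracle calls per update is therefore $O(n(L+1)/\e)$.

\section{Cardinality Constraint}\label{sec:card}

Under a cardinality constraint we can leave room for new elements, so one computation per block suffices. Set
\[
d=\lfloor\e k/9\rfloor,\qquad K=d+1,\qquad m=4d,\qquad q=k-9d\ge(1-\e)k.
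\]
At the first time $s$ of the block, the planner (Algorithm~\ref{alg:card}) chooses a set $S\subseteq X_s$ of size at most $2m+q=k-d$. Its target consists of the surviving elements of $S$ and the surviving new arrivals. At most $d$ updates follow time $s$ within the block, so $|T_t|\le k$. Also, $|T_t\setminus T_{t-1}|\le1$ for $t>s$.

\begin{algorithm}[ht]
\caption{\cplan, for the block starting at time $s$}\label{alg:card}
\begin{algorithmic}[1]
\IF{$|X_s|\le k-d$}
  \STATE $S\gets X_s$
\ELSE
  \STATE Let $A$ and $G$ be empty lists
  \FOR{$m$ rounds}
    \STATE Append to $A$ a balanced draw from the $m$ elements $x\in X_s\setminus A$ of largest $f(x\mid A)$
  \ENDFOR
  \STATE $R\gets$ the $m$ elements $x\in X_s\setminus A$ of largest $f(x\mid A)$
  \FOR{$q$ rounds}
    \STATE Append to $G$ the element $x\in X_s\setminus(A\cup R\cup G)$ of largest $f(x\mid A\cup G)$
  \ENDFOR
  \STATE $S\gets A\cup R\cup G$
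\ENDIF
\STATE At each time $t$ of the block, \textbf{return} $T_t=(S\cap X_t)\cup(X_t\setminus X_s)$
\end{algorithmic}
\end{algorithm}

We show that deletions cost at most half the value of $A$ in expectation, and that the greedy bound on the optimum has enough slack to pay for this.

\begin{lemma}\label{lem:card}
At every time $t$ of the block, $\E{f(T_t)}\ge\frac{1-\e}{2}f(\OPT_t)$.
\end{lemma}
\begin{proof}
If $|X_s|\le k-d$, then $T_t=X_t$ is optimal. Otherwise, let $U$ list first $A$, then $G$, and then the other elements of $T_t$ in any order. Let $w=w_U$. Then $U\setminus T_t=(A\cup G)\setminus X_t$, and we bound the weight of its two parts.

For $A$, mark the elements of each pool that are not in $X_t$. There are at most $d=m/4$ of them, so Lemma~\ref{lem:draw} gives $\E{w(A\setminus X_t)}\le\E{f(A)}/4$.

For $G$, take any $g\in G$ and $a\in A$, and let $V$ be the prefix of $A$ before $a$. Each of the $m$ elements $r\in R$ lies in $X_s\setminus V$ and satisfies
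\[
f(r\mid V)\ge f(r\mid A)\ge f(g\mid A)\ge w(g).
\]
Since $a$ was among the $m$ elements of $X_s\setminus V$ of largest marginal value, $w(a)\ge w(g)$. Summing over $a\in A$ gives $4d\cdot w(g)\le f(A)$. At most $d$ elements of $G$ have been deleted, so $w(G\setminus X_t)\le f(A)/4$. By Lemma~\ref{lem:weights}(i),
\begin{equation}\label{eq:lower}
\E{f(T_t)}\ge\E{f(U)-w(U\setminus T_t)}\ge\tfrac12\,\E{2f(U)-f(A)}.
\end{equation}

Every $x\in X_t\setminus U$ lies in $X_s\setminus S$, so it was available in all $q$ greedy rounds. By submodularity, $w(x)\le w(G)/q\le(f(U)-f(A))/q$. Lemma~\ref{lem:weights}(ii) now gives, for every outcome,
\begin{equation}\label{eq:upper}
f(\OPT_t)\le f(U)+\frac kq\bigl(f(U)-f(A)\bigr)\le\frac kq\bigl(2f(U)-f(A)\bigr).
\end{equation}
Combine \eqref{eq:lower} and \eqref{eq:upper} with $q/k\ge1-\e$.
\end{proof}

\begin{theorem}\label{thm:card}
For every $\e\in(0,1)$ and every cardinality bound $k\ge1$, \follow{} with \cplan{} is a $(1/2-\e)$-approximation. Its consistency is at most $2\lceil10/\e^2\rceil+1$.
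\end{theorem}
\begin{proof}
By Lemma~\ref{lem:card}, we have a planner with ratio $(1-\e)/2$ and costs $c_0=k$ and $c_1=\dots=c_d=1$. The costs sum to $k+d\le10k/9$, and $K>\e k/9$. So Lemma~\ref{lem:follow} applies with $b\le\lceil10/\e^2\rceil$.
\end{proof}

\begin{remark}
The term $-f(A)$ in \eqref{eq:upper} is what allows blocks of length about $\e k$. \citet{DFL26} recompute every $\e^2k$ steps, for which their scheduler gives transition windows of $\e^3k$ steps, whereas their consistency lemma counts $\e^2k$ steps per window. Read literally, those parameters give consistency $O(1/\e^3)$. Theorem~\ref{thm:card} proves the bound $O(1/\e^2)$ that they state.
\end{remark}

\paragraph{Update time.}
The planner makes $O(nk)$ value queries per block, and a block has more than $\e k/9$ steps. This is $O(n/\e)$ queries per update, amortized.

\end{document}
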